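\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mint}{\otimes_{\mathrm{min}}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title[The continuous Intermediate Factor theorem]
{A Short Proof of the Continuous Intermediate Factor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05, 46L06; Secondary 46L55}
\keywords{Intermediate Factor theorem, Splitting of tensor products,
Boundary actions, Proximal actions}

\begin{abstract}
Let $G=\Gamma_1\times\Gamma_2$, and let $\partial\Gamma_i$ be a
$\Gamma_i$-boundary. Amrutam and Jiang showed that, under minimality
assumptions, the $G$-invariant $C^*$-algebras between $C(X)$ and
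$C(X)\mint C(\partial\Gamma_1\times\partial\Gamma_2)$ are tensor products.
We prove their theorem in two paragraphs. The slices of the algebra specify
the tensor product, and the Stone--Weierstrass theorem applies because any
two points of its spectrum are separated by a translate of one function.
We also show that their assumption of minimality of
$\Gamma_i\curvearrowright X\times\partial\Gamma_i$ follows from the other
hypotheses and can be deleted.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

When is an algebra lying between $\mathcal{A}$ and
$\mathcal{A}\otimes\mathcal{B}$ itself a tensor product? Ge and
Kadison~\cite{GK} answered this question for von Neumann factors
$\mathcal{A}$, and Zacharias~\cite{Za} and Zsid\'o~\cite{Zs} obtained
analogues for simple $C^*$-algebras. For commutative algebras with a group
action, it becomes a question about the factors lying between $X\times Y$
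and $X$. These need not be products, even if $X\times Y$ is minimal
(see~\cite{GW}).

For products of groups acting on Poisson boundaries, a positive answer is
given by the Intermediate Factor theorem of Bader and
Shalom~\cite[Theorem~1.9]{BS}, which was extended to tracial von Neumann
algebras in~\cite{AJZ}. This paper is about its topological counterpart.

\begin{thm}[{Amrutam--Jiang \cite[Theorem~1.1]{AJ}}]\label{thm:main}
Let $\Gamma_1,\Gamma_2$ be discrete groups with boundaries
$\partial\Gamma_1,\partial\Gamma_2$, and let $G=\Gamma_1\times\Gamma_2$ act
on $\partial\Gamma_1\times\partial\Gamma_2$ coordinatewise. Let $X$ be a
$G$-space such that, for $i=1,2$, the group $\Gamma_i$ acts minimally on $X$
and on $X\times\partial\Gamma_i$. If $\cC$ is a $G$-invariant $C^*$-algebra
with
\[
C(X)\subset\cC\subset C(X)\mint C(\partial\Gamma_1\times\partial\Gamma_2),
\]
then $\cC=C(X)\mint C(B_1\times B_2)$ for some $\Gamma_i$-factors $B_i$ of
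$\partial\Gamma_i$. In particular, all $G$-factors of
$\partial\Gamma_1\times\partial\Gamma_2$ have the form $B_1\times B_2$.
\end{thm}

There are two proofs in~\cite{AJ}. The first develops an equivariant version
of Zacharias's theorem and applies it twice, with a Hahn--Banach argument in
between. The second is due to Hanfeng Li~\cite[Theorem~4.9]{AJ}. It is the
simplest earlier proof we know of, and it needs only that one of the two
actions be proximal. Li passes to the equivalence relation defined by $\cC$
and takes an equivalent pair apart in two stages. The first stage uses
proximality and minimality for $\Gamma_1$. Transitivity then yields a new
equivalent pair, to which minimality for $\Gamma_2$ is applied. Finally, he
defines a relation on each of the two spaces and identifies the original
relation with the resulting product. (Houdayer and Le
Bars~\cite[Section~1]{HL} also analyze invariant relations one coordinate at
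a time, for lattices acting on products of rank-one boundaries.)

We start instead from the answer. As is customary in splitting theorems
\cite{GK,Za,Zs}, the candidate for $C(B_i)$ is the algebra generated by the
slices of $\cC$. Then $\cC\subset C(X\times B_1\times B_2)$ holds for formal
reasons, and the theorem says only that $\cC$ separates points there. For
two points over the same point of $X$, this is done by \emph{one translate
of one function, by an element of just one of the two groups}.

The way we find this translate, collapsing a pair by proximality and moving
it by minimality, is the first stage of Li's argument, and the credit for
that idea is his. The simplification is that nothing further is needed. We
never form the spectrum of $\cC$ or its equivalence relation, there is no
second stage, and the factors do not have to be reconstructed at the end.
The same proof gives the more general statements
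\cite[Theorems~4.4 and~4.9]{AJ}; see Theorem~\ref{thm:onesided}.

Independently of this proof, we observe that the assumption on
$X\times\partial\Gamma_i$ is redundant. What remains parallels the
hypothesis of Bader and Shalom that each $\Gamma_i$ be ergodic on $X$.

\begin{thm}\label{thm:irreducible}
Let $G=\Gamma_1\times\Gamma_2$, let $Y_i$ be a minimal proximal
$\Gamma_i$-space, and let $X$ be a $G$-space on which both $\Gamma_1$ and
$\Gamma_2$ act minimally. Then each $G$-invariant $C^*$-algebra between
$C(X)$ and $C(X)\mint C(Y_1\times Y_2)$ equals
$C(X)\mint C(B_1\times B_2)$ for some $\Gamma_i$-factors $B_i$ of $Y_i$.
\end{thm}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation and records an elementary lemma
on proximal pairs. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:splitting}. Section~\ref{sec:minimality} examines the
minimality assumptions and contains the proof of
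Theorem~\ref{thm:irreducible}.

\section{Preliminaries and Notation}\label{sec:prelim}

A \emph{$\Gamma$-space} is a non-empty compact Hausdorff space, not
necessarily metrizable, with an action of $\Gamma$ by homeomorphisms. It is
\emph{minimal} if it has no non-empty proper closed invariant subset. A
\emph{factor} is the image of a continuous equivariant surjection onto
another $\Gamma$-space. The group acts on functions by
$(s^{-1}f)(p)=f(sp)$, and we identify $C(X)\mint C(Y)$ with $C(X\times Y)$.

Besides the Stone--Weierstrass theorem, we use Gelfand duality in the
following form. The unital $C^*$-algebra generated by an invariant family
$\mathcal{F}\subset C(Y)$ is $C(B)$ for a factor $B$ of $Y$, and two points
of $Y$ have the same image in $B$ exactly when no member of $\mathcal{F}$
separates them. Recall also that a continuous function which is constant on
the fibers of a factor map descends to a continuous function on the factor.

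\subsection{Proximal actions and boundaries}
A pair $(y,y')$ in a $\Gamma$-space $Y$ is \emph{proximal} if its orbit
closure in $Y\times Y$ meets the diagonal. The space is \emph{proximal} if
all pairs are. A \emph{$\Gamma$-boundary} is a minimal $\Gamma$-space in
which the weak$^*$ orbit closure of each probability measure contains a
point mass. Applying this to $\frac12(\delta_y+\delta_{y'})$ shows that
boundaries are proximal.

\begin{lemma}\label{lem:orbit}
Let $X,Y$ be $\Gamma$-spaces, let $x\in X$, and let $(y,y')$ be a proximal
pair in $Y$. Then the orbit closure $K$ of $(x,y,y')$ meets
$D=\{(a,b,b):a\in X,\ b\in Y\}$. If $X\times Y$ is minimal, then
$K\supset D$.
\end{lemma}
\begin{proof}
The projection of $K$ to $Y\times Y$ is compact and contains the orbit of
$(y,y')$, so it meets the diagonal. Thus $K\cap D$ is a non-empty closed
invariant subset of $D\cong X\times Y$.
\end{proof}

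\section{Splitting of Intermediate Subalgebras}\label{sec:splitting}

\subsection{The Intermediate Factor theorem}
Write $Y=\partial\Gamma_1$ and $Z=\partial\Gamma_2$, so that
$\cC\subset C(X\times Y\times Z)$. The elements $s\in\Gamma_1$ and
$t\in\Gamma_2$ act by
\[
s(x,y,z)=(sx,sy,z),\qquad t(x,y,z)=(tx,y,tz).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The slices $f(x,\cdot,z)$, with $f\in\cC$, $x\in X$ and $z\in Z$, form a
$\Gamma_1$-invariant family, because $f(x,sy,z)=(s^{-1}f)(s^{-1}x,y,z)$.
They therefore generate $C(B_1)$ for a $\Gamma_1$-factor $B_1$ of $Y$.
Likewise, the slices $f(x,y,\cdot)$ generate $C(B_2)$ for a
$\Gamma_2$-factor $B_2$ of $Z$. Denote both factor maps by a bar. Changing
one variable at a time, we see that $f(x,y,z)$ depends only on
$(x,\bar y,\bar z)$. Hence $\cC\subset C(X\times B_1\times B_2)$.

By the Stone--Weierstrass theorem, equality holds if $\cC$ separates
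$(x,y,z)$ from $(x',y',z')$ whenever
$(x,\bar y,\bar z)\neq(x',\bar y',\bar z')$. Since $C(X)\subset\cC$, we may
assume $x=x'$, and by symmetry we may assume $\bar z\neq\bar z'$. Some slice
then separates $z$ from $z'$, say
\[
f(a,b,z)\neq f(a,b,z').
\]
By Lemma~\ref{lem:orbit}, there is $s\in\Gamma_1$ with $(sx,sy,sy')$ so
close to $(a,b,b)$ that
\[
f(sx,sy,z)\neq f(sx,sy',z').
\]
Thus $s^{-1}f\in\cC$ separates $(x,y,z)$ from $(x,y',z')$, as required. The
last assertion of the theorem is the case where $X$ is a point.
\end{proof}

\subsection{The case of one proximal action}
The proof just given also covers Li's version of the theorem.

\begin{thm}[{\cite[Theorem~4.9]{AJ}}]\label{thm:onesided}
Let $G=\Gamma_1\times\Gamma_2$. Let $X$ be a $G$-space, $Y$ a proximal
$\Gamma_1$-space and $Z$ any $\Gamma_2$-space, with
$\Gamma_1\curvearrowright X\times Y$ and
$\Gamma_2\curvearrowright X\times Z$ minimal. Then each $G$-invariant
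$C^*$-algebra between $C(X)$ and $C(X\times Y\times Z)$ equals
$C(X\times B_1\times B_2)$ for a $\Gamma_1$-factor $B_1$ of $Y$ and a
$\Gamma_2$-factor $B_2$ of $Z$.
\end{thm}
\begin{proof}
Only the appeal to symmetry needs comment. If $x=x'$ and $\bar z=\bar z'$,
then $\bar y\neq\bar y'$, and we may replace $z'$ by $z$ without changing
the value of any function in the algebra. The pair $(z,z)$ is trivially
proximal, so Lemma~\ref{lem:orbit} applies to it, and the argument goes
through with the two groups exchanged.
\end{proof}

\section{On the Assumption of Minimality of
\texorpdfstring{$X\times\partial\Gamma_i$}{the Products}}
\label{sec:minimality}

So far we have not used that the actions of $\Gamma_1$ and $\Gamma_2$ on $X$
commute. This is what makes the assumption on $X\times\partial\Gamma_i$
automatic.

\begin{proposition}\label{prop:automatic}
Let $X$ be a $(\Gamma_1\times\Gamma_2)$-space on which both $\Gamma_1$ and
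$\Gamma_2$ act minimally, and let $Y$ be a minimal proximal
$\Gamma_1$-space. Then $\Gamma_1\curvearrowright X\times Y$ is minimal.
\end{proposition}
\begin{proof}
Let $\Gamma_2$ act on $X\times Y$ through the first coordinate. Take a
$\Gamma_1$-minimal subset $M\subset X\times Y$ and a point $(x,y)\in M$. For
$t\in\Gamma_2$, the set $tM$ is also $\Gamma_1$-minimal, since $t$ commutes
with $\Gamma_1$. It therefore projects onto $X$, so it contains a point
$(x,y')$. By the first part of Lemma~\ref{lem:orbit}, the
$\Gamma_1$-orbit closure of $(x,y,y')$ contains some $(a,b,b)$. Then
$(a,b)\in M\cap tM$, and hence $tM=M$.

It follows that $M$ contains $\overline{\Gamma_2x}\times\{y\}=X\times\{y\}$.
Applying $\Gamma_1$, we find that $M$ contains the dense set
$X\times\Gamma_1y$. Thus $M=X\times Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
By Proposition~\ref{prop:automatic}, each $\Gamma_i$ acts minimally on
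$X\times Y_i$. Now apply Theorem~\ref{thm:onesided}.
\end{proof}

\begin{remark}
The first paragraph of the proof of Proposition~\ref{prop:automatic} is the
classical argument that a proximal extension of a minimal flow has only one
minimal subset. The proposition itself can also be extracted from Glasner's
theory of incontractible flows~\cite{Gl75,Gl76}, because the
$\Gamma_1$-almost periodic points $(t_1x,\dots,t_kx)$, $t_j\in\Gamma_2$, are
dense in $X^k$. Our contribution here is to notice that it removes a
hypothesis from Theorem~\ref{thm:main}.
\end{remark}

Minimality of $X$ under each $\Gamma_i$ cannot be weakened to minimality
under $G$. The following is an instance of the obstruction by invariant
ideals studied in~\cite[Section~5]{AJ}.

\begin{example}
Let $Y=\partial\Gamma_1$ and $Z=\partial\Gamma_2$ each have more than one
point, and let $X=Y$ with $\Gamma_2$ acting trivially. Then $X$ is
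$G$-minimal, and
\[
\cC=\{f\in C(X\times Y\times Z):
f(x,x,\cdot)\text{ is constant for every }x\in X\}
\]
is a $G$-invariant $C^*$-algebra containing $C(X)$. Choose non-zero
$\varphi,\psi\in C(Y)$ with $\varphi\psi=0$, and a non-constant $h\in C(Z)$.
Then $\varphi\otimes\psi\otimes h\in\cC$, whereas
$1\otimes\psi\otimes h\notin\cC$. Hence $\cC$ is not of the form
$C(X)\mint\mathcal{B}$.
\end{example}

\end{document}
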